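# The exact freezing threshold for sandpiles with spin flips, and clustering of the balanced sandpile–anti-sandpile process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maes, Redig and Saada found a sharp freezing transition for the one-dimensional abelian sandpile combined with some special spin-flip dynamics. We prove that the transition is sharp for every translation-invariant finite-range flip rate, with no monotonicity or positivity assumption. The critical addition rate is always the flip rate in the frozen configuration. We also answer their open question on the sandpile–anti-sandpile process with equal rates. It has no shift-ergodic stationary law of intermediate density, and it separates into domains whose length grows linearly in time.

## 1. Introduction

### The models

For heights $\eta\in\{1,2\}^{\mathbb Z}$ put $\xi=2-\eta$. Call $x$ a *hole* if $\xi(x)=1$, and identify $\xi$ with its set of holes. The frozen state $\eta\equiv2$ is then $\emptyset$, and $\eta\equiv1$ is $\mathbb Z$.

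The addition operator $a_x$ removes the hole at $x$ if there is one. Otherwise it causes an *avalanche*: the nearest holes $x^-<x<x^+$ are removed, and a hole is created at $x^*=x^-+x^+-x$. The subtraction operator is $a_x^\dagger\xi=1-a_x(1-\xi)$, and $\theta_x$ flips $\xi(x)$. The two processes of [MRS] have formal generators

$$\text{(SF)}\qquad Lf(\xi)=\alpha\sum_x[f(a_x\xi)-f(\xi)]+\sum_xc(x,\xi)[f(\theta_x\xi)-f(\xi)],$$

$$\text{(SA)}\qquad Lf(\xi)=\alpha\sum_x[f(a_x\xi)-f(\xi)]+\beta\sum_x[f(a^\dagger_x\xi)-f(\xi)].$$

Here $\alpha,\beta>0$. The rate $c(x,\xi)\ge0$ is translation invariant and depends only on the sites in $[x-R,x+R]$, where $R\ge1$. Set

$$b=c(0,\emptyset),\qquad M=\max c,\qquad A=(2R+1)(b+M)+1 .$$

For a finite interval $\Lambda$, let $\xi^\Lambda_t$ be the usual finite-volume chain. Only moves at $x\in\Lambda$ occur, the search for $x^\pm$ stops at the two sites adjacent to $\Lambda$ (the sinks), and sites outside $\Lambda$ never change.

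Section 2 constructs both processes on $\mathbb Z$ from shift-invariant initial laws. The SA process with $\alpha=\beta$ exists for all time, with $\emptyset$ and $\mathbb Z$ absorbing as in [MRS]. From an ergodic law, the SF process exists up to a deterministic *freezing time* $t_\infty$. This time is finite only if the hole density $\rho_t$ tends to $0$ as $t\uparrow t_\infty$. "Ergodic" always refers to spatial shifts.

### Previously known results

The pure sandpile process freezes in finite time [MRSV]. The following results are from [MRS].

* For $c\equiv1$ there is a unique stationary law, of hole density $(1-\alpha)_+/2$, and the system freezes in finite time when $\alpha>1$. The threshold is also found for nearest-neighbour Glauber rates and for biased independent flips. All three cases rely on a closed equation for $\rho_t$.
* For general positive rates, there is no freezing if $\alpha<\min c$. If $\alpha>\max c$, shift-invariant laws of positive hole density converge to $\delta_\emptyset$. The range in between is not treated, and no stationary law is constructed for non-monotone rates.
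* For SA with $\alpha\ne\beta$, the only stationary law is $\delta_\emptyset$ or $\delta_{\mathbb Z}$. For $\alpha=\beta$ the density is conserved. The authors ask whether every density then carries an ergodic stationary law, or whether $\delta_\emptyset$ and $\delta_{\mathbb Z}$ are the only extremal ones.

Sandpiles with additions and subtractions are studied further in [Liu, CPS]. I know of no later improvement of these results and no answer to the question.

### New results

**Theorem 1.** *For every rate $c$ as above, the SF process freezes in finite time if and only if $\alpha>b$. More precisely:*

**(a)** *If $\alpha>b$, there are $T,C<\infty$ such that, for every finite interval $\Lambda$ and every initial configuration,*
$$P\big(\xi_t^\Lambda(x)=1\big)\le \frac{C}{\operatorname{dist}(x,\mathbb Z\setminus\Lambda)}\qquad(x\in\Lambda,\ t\ge T).$$
*So at each time $t\ge T$ the infinite-volume limit is $\delta_\emptyset$, whatever the initial state. Also $t_\infty\le T$ for every ergodic initial law.*

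**(b)** *If $\alpha\le b$, put $\rho_*=(b-\alpha)/A$. Every ergodic initial law with $\rho_0>0$ has $t_\infty=\infty$, and*
$$\rho_t\ge\rho_0e^{-At}+\rho_*(1-e^{-At}).$$
*The mean hole density in $\Lambda$ obeys the same bound up to $C/|\Lambda|$, from any initial configuration.*

**(c)** *If $\alpha<b$, there is a shift-invariant stationary law whose hole density is almost surely at least $\rho_*$.*

The three thresholds computed in [MRS] are instances of $\alpha_c=b$. No other entry of the rate table matters. For example, if the holes evolve as a contact process, however supercritical, then any $\alpha>0$ destroys them in finite time.

**Theorem 2.** *Consider the SA process with $\alpha=\beta=1$.*

**(a)** *The shift-invariant stationary laws are exactly the mixtures of $\delta_\emptyset$ and $\delta_{\mathbb Z}$. Moreover, no shift-invariant $\mu$ with $\mu\{\emptyset,\mathbb Z\}=0$ satisfies $\int Lf\,d\mu=0$ for all local $f$.*

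**(b)** *There is an absolute constant $C$ such that, for every shift-invariant initial law, $T>0$ and $x\ge1$,*
$$\frac1T\int_0^TP\big(\xi_t(0)\ne\xi_t(x)\big)\,dt\le\frac{C}{\sqrt{\log(2+T/x)}}.$$
*Hence the law of $\xi_t$ converges to $(1-\rho_0)\delta_\emptyset+\rho_0\delta_{\mathbb Z}$ along a set of times of density one.*

**(c)** *For the same initial laws, $S_n(t)=\sum_{y=1}^n\xi_t(y)$ satisfies $\operatorname{Var}S_n(t)\le\operatorname{Var}S_n(0)+2nt$.*

By (b), windows of length $o(T)$ are almost pure at most times before $T$. By (c), from an ergodic law, windows much longer than $T$ still have density close to $\rho_0$. In this sense the domains have length of order $T$.

The coupling in Lemma 4 extends the one in [MRSV]. The use of the $H^{-1}$ norm, and of a sublinear differential inequality to obtain extinction, is borrowed from the theory of fast diffusion equations. See [RW, G] for extinction results in continuum sandpile models.

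Constants $C$ may change from line to line and depend only on the rates.

## 2. Preliminaries

### 2.1 Two identities

Write $e_x$ for the indicator of $\{x\}$ and $\Delta u(y)=u(y+1)+u(y-1)-2u(y)$. For an avalanche at $x$ put
$$u(y)=\big(\min\{y-x^-,\;x^+-y,\;x-x^-,\;x^+-x\}\big)_+ .$$
This function is supported in the open interval $(x^-,x^+)$ and is symmetric about its midpoint. It satisfies
$$\Delta u=e_{x^-}+e_{x^+}-e_x-e_{x^*},\qquad a_x\xi=\xi-e_x-\Delta u. \tag{1}$$
If $x$ is a hole, the second identity holds with $u=0$. In finite volume it holds on $\Lambda$.

We also use *mass transport*. For a shift-invariant law and a jointly shift-invariant $F$,
$$E\sum_xF(x,0,\xi)=E\sum_yF(0,y,\xi),$$
provided $F\ge0$ or the sums converge absolutely in mean. This follows by shifting each term.

### 2.2 The process on $\mathbb Z$

Attach independent Poisson clocks to the moves at each site. Flip clocks have rate $M$ and carry uniform marks that decide acceptance. Let $\lambda$ be the total clock rate per site.

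The *footprint* of a ring at $x$ is $[x-R,x+R]$ for a flip clock, $[x^-,x^+]$ for an avalanche of either kind, and $\{x\}$ otherwise. A move reads and changes only its footprint.

Call $y$ a *marker* if $\xi(y)=1$ (for SF), or if $\xi(y)\neq\xi(y+1)$ (for SA, where we set $R=1$). A footprint meets at most $q=2R+2$ pairs $\{y,y+1\}$ for which $y$ is currently a marker.

Let $\mathcal K(\rho,n)$ be the set of configurations with at least $\rho k$ markers in each of $[0,k)$ and $[-k,0)$, for all $k\ge n$. Put $\delta(\rho)=\rho/(24q\lambda)$.

**Lemma 3.** *Run all finite-volume chains from the same $\xi\in\mathcal K(\rho,n)$ with the same clocks. With probability tending to $1$ as $k\to\infty$, uniformly in $\xi$, all chains with $\Lambda\supset[-k,k]$ agree on $[-n,n]$ up to time $\delta=\delta(\rho)$.*

*Proof.* Call $[i,j]$, $i<j$, *bad* if the number of initial markers in $[i,j)$ is at most $q$ times the number of rings in $[i,j]\times[0,\delta]$. Call a bond $\{y,y+1\}$ a *cut* if it lies in no bad interval. These notions do not depend on $\Lambda$.

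No footprint contains a cut. To see this, fix $\Lambda$, group overlapping footprints into clusters, and let $[i,j]$ be the union of one cluster. Suppose $y\in[i,j)$ is initially a marker. The first footprint meeting $\{y,y+1\}$ belongs to this cluster, and $y$ is still a marker just before that ring. Each ring accounts for at most $q$ such $y$, so $[i,j]$ is bad when $i<j$.

By induction over the rings, all chains whose volume contains two given cuts therefore agree between them.

Suppose $[n,k]$ contains no cut. Take a minimal family of bad intervals covering its bonds. Every bond lies in at most two of them, so every site lies in at most four. Let $[i,j]$ be their union and $D=\max(-i,j)\ge k$. Then
$$\rho D-n\le\#\{\text{markers in }[i,j)\}\le4q\,\#\{\text{rings in }[-D,D]\times[0,\delta]\}.$$
By the strong law of large numbers, with probability tending to $1$ the right side is at most $12q\lambda\delta D=\rho D/2$ for all $D\ge k$. This is a contradiction once $k>2n/\rho$. The same argument gives a cut in $[-k,-n]$. ∎

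Now take an ergodic initial law with marker density $\sigma>0$. Lemma 3 defines $\xi_t=\lim_{\Lambda\uparrow\mathbb Z}\xi^\Lambda_t$ for $t\le\delta(\sigma/2)$. Each ring is executed by the infinite-volume rule. The law of $\xi_t$ is ergodic, because it is a factor of the product of an ergodic system and an i.i.d. one.

A move changes at most three sites. By mass transport, a given site changes at mean rate at most $3\lambda$. So the marker density changes by at most $\sigma/2$ during this step, and $E|Lf(\xi_t)|$ is bounded for local $f$. The compensation formula for the clocks gives
$$Ef(\xi_t)-Ef(\xi_0)=\int_0^tE\,Lf(\xi_s)\,ds. \tag{2}$$

Restart the construction with the new marker density, and repeat. Restarting is consistent, because between two cuts the process is itself a finite-volume chain. Let $t_\infty$ be the limit of the restart times. If $t_\infty<\infty$, the marker density tends to $0$ as $t\uparrow t_\infty$. Non-ergodic shift-invariant laws are treated by ergodic decomposition.

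For SA with $\alpha=\beta$ we have $t_\infty=\infty$. Indeed, additions and subtractions change the number of holes by $-1$ and $+1$, so $\rho_t=\rho_0\in(0,1)$ by mass transport. If $t_\infty$ were finite, each site would change finitely often before $t_\infty$. The limiting configuration would be an ergodic factor with hole density $\rho_0$ and no markers, which is impossible.

### 2.3 Proof of Theorem 1(b)

Distinguishing whether there is a hole within distance $R$ of $x$, we get
$$c(x,\xi)(1-2\xi(x))\ge b-(b+M)\sum_{|y-x|\le R}\xi(y). \tag{3}$$
Each addition lowers the number of holes by one. So (2) and mass transport give $\rho_t'\ge b-\alpha-A\rho_t$ for almost every $t<t_\infty$. This proves the stated bound, which in turn forces $t_\infty=\infty$.

In $\Lambda$, an addition lowers the number of holes by at most one. Summing (3) over $\Lambda$ gives the same differential inequality with an error $C/|\Lambda|$. ∎

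## 3. Freezing: proof of Theorem 1(a)

Let $\kappa=\alpha-b>0$. We show that a long interval of low density empties itself, whatever happens outside it. Such intervals arise by chance and then grow geometrically.

### 3.1 A dominating chain

For a finite interval $I$, define a chain $\zeta^I$ on subsets of $I$ as follows. Additions occur at rate $\alpha$, with sinks at the two sites adjacent to $I$. Flips never remove holes, and they create a hole at $x$ at rate
$$b+M\,\mathbf 1\{x\text{ is within distance }R\text{ of }\zeta^I\cup(\mathbb Z\setminus I)\}.$$

**Lemma 4.** *The chains can be coupled so that $\zeta^I$ uses only clocks in $I$ and, for $I\subset\Lambda$, each of the relations $\xi^\Lambda\cap I\subset\zeta^I$ and $\zeta^\Lambda\cap I\subset\zeta^I$ is preserved.*

*Proof.* The map $x\mapsto x^*$ permutes each gap between holes. So the additions can be produced by two clocks of rate $\alpha$ at each site $y$.

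* The first removes the hole at $y$, if there is one.
* The second does nothing if $y$ is a hole. Otherwise it removes the nearest hole of the volume on each side of $y$, if any, and creates a hole at $y$.

Flips use clocks of rate $b+M$ with marks $U$ uniform on $[0,b+M)$. A flip occurs when $U$ is less than its rate.

Write $\xi$ for the chain in $\Lambda$ and $\zeta$ for $\zeta^I$. Rings outside $I$ can only remove holes from $\xi\cap I$, and the first clock clearly preserves the inclusion.

After a ring of the second clock at $y\in I$, we have $y\in\zeta$. Suppose $\zeta$ loses a hole $z$ at this ring. Then neither chain had a hole at $y$ or strictly between $y$ and $z$. So $\xi$ also loses $z$ if it had it.

Finally, suppose a flip creates a hole of $\xi$ at $y\in I$. Then either $U<b$, or $y$ is within distance $R$ of $(\xi\cap I)\cup(\mathbb Z\setminus I)$. In both cases $y\in\zeta$ afterwards. ∎

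Taking $\Lambda=I$ shows that $\zeta^I$ is monotone. In particular, started from the full interval, it decreases stochastically in time.

### 3.2 Sparse intervals empty in bounded time

Let $I=\{1,\dots,n-1\}$ with $n\ge2$. The inverse of $-\Delta$ on $I$ with zero boundary values is $G(x,y)=(x\wedge y)(n-x\vee y)/n$. Define
$$(v,w)=n^{-3}\sum_{x,y}v(x)G(x,y)w(y),\qquad\|v\|^2=(v,v),$$
$$m(\zeta)=\frac{|\zeta|}n,\qquad W(\zeta)=(1,\zeta)=\frac1{2n^3}\sum_{x\in\zeta}x(n-x).$$

Topplings preserve this norm exactly:
$$\|a_x\zeta\|=\|\zeta-e_x\|. \tag{4}$$
This is trivial if $x\in\zeta$. Otherwise (1) gives $G\big(a_x\zeta-(\zeta-e_x)\big)=u$. On the support of $u$ we have $\zeta=0$ and $a_x\zeta=e_{x^*}$. Hence
$$n^3\big(\|a_x\zeta\|^2-\|\zeta-e_x\|^2\big)=\sum_yu(y)\,(a_x\zeta+\zeta-e_x)(y)=u(x^*)-u(x)=0 .$$

We need some elementary bounds. Clearly $\|e_x\|\le1/n$ and $W\le m/8$. Also $W\le\|\zeta\|$, because $\|1\|\le1$. From $G(x,y)\le x(n-x)/n$ we get $\|\zeta\|^2\le2mW$. From $\sum_{x\in\zeta}\min(x,n-x)\ge|\zeta|^2/4$ we get $W\ge m^2/16$. Together these give
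$$\frac{m^2}{16}\le W\le\|\zeta\|\le\frac m2,\qquad\|\zeta\|^2\le8W^{3/2}. \tag{5}$$

**Lemma 5.** *There are $\varepsilon\in(0,1)$ and $t_0,C<\infty$, independent of $n$, such that $|\zeta^I_0|\le\varepsilon n$ implies*
$$E\,m(\zeta^I_{t_0})^4\le\frac Cn,\qquad\int_{t_0}^{t_0+1}E\,W(\zeta^I_s)\,ds\le\frac Cn .$$

*Proof.* Let $d(x)$ be the rate at which flips create a hole at $x$, minus $\alpha$. Then $d(x)\le-\kappa+M$ within distance $R$ of $\zeta\cup\{0,n\}$, and $d(x)\le-\kappa$ elsewhere. The function $G\zeta$ is nonnegative and $n$-Lipschitz, and it vanishes at $0$ and $n$. Therefore
$$(d,\zeta)\le-\kappa W+\frac{M(2R+1)}{n^3}\sum_{y\in\zeta\cup\{0,n\}}\big(G\zeta(y)+Rn\big)\le-\kappa W+A\|\zeta\|^2+\frac Cn .$$
By (5), $\|\zeta\|^2\le8\|\zeta\|^{1/2}W$. Choose $\varepsilon\in(0,1)$ with $8A\sqrt\varepsilon\le\kappa/2$. Then
$$2(d,\zeta)\le-\kappa W+C/n\qquad\text{whenever }\|\zeta\|\le\varepsilon. \tag{6}$$

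Let $\psi(s)=\big((\varepsilon/2)^{2/3}-\kappa s/12\big)_+^{3/2}$, and let $t_0$ be its first zero. It satisfies $\psi'=-\kappa\psi^{1/3}/8$. Put $F_s(v)=(\|v\|-\psi(s))_+^2$, the squared distance from $v$ to the ball of radius $\psi(s)$. Comparing $v+h$ with the projection of $v$ onto that ball gives
$$F_s(v+h)\le F_s(v)+2\big(1-\psi(s)/\|v\|\big)_+(v,h)+\|h\|^2,$$
where the middle term is $0$ if $v=0$.

Let $\mathcal L$ be the generator of $\zeta^I$. By (4), an addition at $x$ changes $F_s$ exactly as the step $h=-e_x$ does. The total jump rate is at most $Cn$. So for $\|\zeta\|\le\varepsilon$, (6) gives
$$(\partial_s+\mathcal L)F_s(\zeta)\le\kappa\,(\|\zeta\|-\psi)_+\Big(\frac{\psi^{1/3}}4-\frac W{\|\zeta\|}\Big)+\frac Cn. \tag{7}$$
By (5), $W/\|\zeta\|\ge\|\zeta\|^{1/3}/4$. So the first term on the right of (7) is never positive. For $s\ge t_0$ it equals $-\kappa W$.

Let $\tau$ be the first time that $\|\zeta_s\|>\varepsilon$. By (5), $F_0(\zeta_0)=0$. Dynkin's formula gives, for $s\in[t_0,t_0+1]$,
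$$E\,F_{s\wedge\tau}(\zeta_{s\wedge\tau})+\kappa\,E\int_{t_0\wedge\tau}^{s\wedge\tau}W(\zeta_{s'})\,ds'\le\frac Cn .$$
Since $F_\tau(\zeta_\tau)\ge\varepsilon^2/4$, we get $P(\tau\le t_0+1)\le C/n$. Both $W$ and $\|\zeta\|$ are at most $1$, so the stopping can be removed at a cost of $C/n$. This gives the integral bound and $E\|\zeta_{t_0}\|^2\le C/n$. Finally, $m^4\le256\|\zeta\|^2$ by (5). ∎

### 3.3 Nucleation

**Lemma 6.** *There are a finite interval $I_*$ and a time $t_*$ such that $E|\zeta^{I_*}_{t_*}|\le\varepsilon|I_*|/2$ when $\zeta_0^{I_*}=I_*$.*

*Proof.* Fix a large $n_0$. Put $n_{k+1}=\lfloor(1+\varepsilon/2)n_k\rfloor$ and $I_k=\{1,\dots,n_k-1\}$, so that $n_k$ grows geometrically. Consider the chain $\zeta^{I_K}$. For $k\le K$, call a state *$k$-good* if it has at most $\varepsilon n_k$ holes in $I_k$.

Start from a $k$-good state. By Lemmas 4 and 5 and Markov's inequality, with probability at least $1-C/n_k$ there are at most $\varepsilon n_k/2$ holes in $I_k$ at time $t_0$. Such a state is $k$-good. If $k<K$ it is also $(k+1)$-good, since $n_{k+1}-n_k\le\varepsilon n_k/2$.

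By comparison with $\zeta^{I_0}$, any state is $0$-good at time $t_0$ with probability at least some $p_0>0$ independent of $K$. So any state is $K$-good at time $(K+1)t_0$ with probability at least
$$p=p_0\prod_{k\ge0}(1-C/n_k)>0 .$$
A $K$-good state is $K$-good at that time with probability at least $1-C(K+1)/n_K$.

Let $\pi$ be the limit law, as $t\to\infty$, of the finite chain $\zeta^{I_K}$ started full. Let $a=\pi(K\text{-good})$. Stationarity gives
$$a\ge(1-a)p+a-C(K+1)/n_K ,$$
so $a\to1$ as $K\to\infty$. By stationarity and Lemma 5,
$$E_\pi m\le1-a+Cn_K^{-1/4}\to0 .$$
Take $I_*=I_K$ with $K$ large, and then take $t_*$ large. ∎

### 3.4 Conclusion

Let $J=\{1,\dots,n-1\}$ and start $\zeta^J$ full. Split $J$ into translates of $I_*$ and a remainder shorter than $I_*$. By Lemma 4, $\zeta^J$ is dominated on these translates by independent copies of $\zeta^{I_*}$. Lemma 6 and Chebyshev's inequality give
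$$P(|\zeta^J_{t_*}|>\varepsilon n)\le C/n .$$

Put $T=t_*+t_0+1$. Lemma 5, applied from time $t_*$, gives $\int_{T-1}^TEW(\zeta^J_s)\,ds\le C/n$. The integrand is nonincreasing in $s$, so $EW(\zeta^J_t)\le C/n$ for all $t\ge T$.

The weights in $W$ sum to $(n^3-n)/(12n^3)\ge1/16$. Hence for each $t\ge T$ some $y\in J$ satisfies $P(y\in\zeta^J_t)\le C/n$.

Given $x\in\Lambda$, let $n=\operatorname{dist}(x,\mathbb Z\setminus\Lambda)$. We may assume $n\ge2$. The translate of $J$ that takes $y$ to $x$ lies in $\Lambda$, so Lemma 4 gives the bound in (a).

The domination passes to the limit $\Lambda\uparrow\mathbb Z$ in each step of Section 2.2. It passes through the restarts because $\zeta^J$ is monotone. If $t_\infty>T$, it would give $\rho_T=0$, whereas $\rho_t>0$ for $t<t_\infty$. ∎

The order of the bound is optimal in the bulk of $\Lambda$. Indeed, $x$ is a hole whenever the last ring in $\Lambda$ was the second clock of Lemma 4 at $x$, and this has probability of order $1/|\Lambda|$.

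## 4. A stationary law: proof of Theorem 1(c)

The process is not Feller, so limits of finite-volume stationary laws need not be stationary. We first bound the gaps between holes.

Let $\Lambda=\{1,\dots,N-1\}$, with holes at all outside sites, and let $\pi_N$ be a stationary law of the chain in $\Lambda$. Let $\ell_i$ be the distances between successive holes in $[0,N]$. Choose $\gamma\in(0,1)$ with $b\frac{1-\gamma}{1+\gamma}>\alpha$.

**Step 1: gaps.** The moves affect $H=\sum_i\ell_i^\gamma$ as follows.

* An avalanche in gap $i$ shortens no other gap, so it lowers $H$ by at most $\ell_i^\gamma$. Its rate is at most $\alpha\ell_i$.
* Removing the single hole at the right end of gap $i$ lowers $H$ by at most $\ell_i^\gamma$. Its rate is at most $\alpha+M$.
* A flip that creates a hole never lowers $H$. It has rate $b$ at sites farther than $R$ from all holes. In a gap of length $\ell$, these flips contribute at least
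$$b\sum_{R<j<\ell-R}\big(j^\gamma+(\ell-j)^\gamma-\ell^\gamma\big)=\Big(b\,\frac{1-\gamma}{1+\gamma}+o(1)\Big)\ell^{1+\gamma}\qquad(\ell\to\infty).$$

So the drift of $H$ is at least $C^{-1}\sum_i\ell_i^{1+\gamma}-CN$. By stationarity,
$$E_{\pi_N}\sum_i\ell_i^{1+\gamma}\le CN. \tag{8}$$

**Step 2: windows.** For an interval $B\subset\mathbb Z$ of $n$ sites, let $Y_B=|\xi\cap B|/n$. We claim that, summing over all such $B$,
$$\sum_BE_{\pi_N}(\rho_*-Y_B)_+^2\le CNn^{-\gamma}. \tag{9}$$
Since $\rho_*<1/2$, all terms vanish if $n>2N$. Otherwise only the at most $3N$ windows meeting $\Lambda$ contribute.

Put $F(y)=-(\rho_*-y)_+^2$. Then $0\le F'\le1$ on $[0,1]$, and $F(y+h)\ge F(y)+F'(y)h-h^2$. We bound the drift of $\sum_BF(Y_B)$ from below. By (1), an addition changes $\xi$ by at least $-e_x-\Delta u$ at every site, the sinks included. There are three contributions.

* By (3), the flips and the terms $-e_x$ give $Y_B$ a drift of at least
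$$\frac1n\sum_{x\in B\cap\Lambda}\Big(b-\alpha-(b+M)\sum_{|y-x|\le R}\xi(y)\Big)\ge A(\rho_*-Y_B)-\frac Cn .$$
Here we extended the sum to all of $B$, as the summand is negative outside $\Lambda$.
* For an avalanche in gap $i$, (1) gives
$$\frac1n\sum_B\Big|\sum_{y\in B}\Delta u(y)\Big|\le4\min(\ell_i/n,1)\le4(\ell_i/n)^\gamma .$$
* The terms $h^2$ sum to at most $C/n$ per move.

The mean drift is zero, so
$$2A\sum_BE_{\pi_N}(\rho_*-Y_B)_+^2\le \frac{CN}{n}+Cn^{-\gamma}E_{\pi_N}\sum_i\ell_i^{1+\gamma}.$$
With (8), this proves (9).

**Step 3: the limit.** Let $\mu_N$ be $\pi_N$ seen from a uniform site of $\{1,\dots,N\}$. Let $\mu$ be a subsequential weak limit, which is shift invariant. By (9), every window of $n$ sites satisfies $E(\rho_*-Y_B)_+^2\le Cn^{-\gamma}$ under each $\mu_N$, and hence under $\mu$. By the ergodic theorem, the hole density is $\mu$-almost surely at least $\rho_*$.

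Apply Markov's inequality to the windows $[0,2^i)$ and $[-2^i,0)$ for $i\ge j$. It shows that $\mathcal K(\rho_*/4,2^j)$ has probability at least $1-C2^{-\gamma j}$ under $\mu$ and under every $\mu_N$.

Let $f$ be local and $t\le\delta(\rho_*/4)$. Put $f_k(\xi)=E_\xi f(\xi_t^{[-k,k]})$, which is a local function. Lemma 3 and the stationarity of $\pi_N$ give
$$\Big|\int(f_k-f)\,d\mu_N\Big|\le\epsilon_k+C\|f\|_\infty\,k/N,$$
where $\epsilon_k\to0$ does not depend on $N$. Let $N\to\infty$ along the subsequence. Then let $k\to\infty$, using Lemma 3 again. We obtain $E_\mu f(\xi_t)=\int f\,d\mu$. Iterating in time shows that $\mu$ is stationary. ∎

## 5. The balanced SA process: proof of Theorem 2

The idea is that in a window containing both heights, random additions and subtractions create density differences faster than avalanches can remove them.

Write $\xi^{x,-}=a_x\xi$ and $\xi^{x,+}=a_x^\dagger\xi$. By (1) and the symmetry $\xi\mapsto1-\xi$,
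$$\xi^{x,s}=\xi+s\,e_x+s\,\Delta u_{x,s},\qquad u_{x,s}\ge0,\quad s=\pm1 .$$
Let $\Phi(y)=\sum_{x,s}u_{x,s}(y)$. This is the total rate of topplings and reverse topplings at $y$.

Let $\mu$ be shift invariant with $\mu\{\emptyset,\mathbb Z\}=0$, and let $E$ denote its expectation. All runs of equal values are then almost surely finite. By mass transport, $Lf$ is integrable for every local $f$.

### 5.1 An energy inequality

**Lemma 7.** *For $S_n=\sum_{y=1}^n\xi(y)$,*
$$E\,L(S_n^2)\le2n-E\Big[\Phi(0)\sum_\pm\mathbf 1\{\xi(\pm n)\ne\xi(0)\}\Big].$$

*Proof.* Let $B$ range over the intervals of $n$ sites, and let $S_B(v)=\sum_{y\in B}v(y)$. By mass transport, $E\,L(S_n^2)$ is the mean, at $x=0$, of
$$\sum_s\sum_B\big[S_B(\xi^{x,s})^2-S_B(\xi)^2\big].$$

Put $g(z)=(n-|z|)_+$, so that $\Delta g=e_n+e_{-n}-2e_0$. For finitely supported $h$,
$$\sum_B\big[S_B(v+h)^2-S_B(v)^2\big]=\sum_yh(y)\,\big(g*(2v+h)\big)(y).$$

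Split each move into the step $se_x$ followed by the step $s\Delta u_{x,s}$. The first step contributes $2s(g*\xi)(x)+n$, which sums over $s$ to $2n$.

Consider the second step for an avalanche with $s=-1$. Here
$$2v+h=w:=(2\xi-e_{x^-}-e_{x^+})+(e_{x^*}-e_x).$$
Summing by parts, the step contributes
$$\sum_yu(y)\,[2w(y)-w(y+n)-w(y-n)].$$

The part $e_{x^*}-e_x$ of $w$ contributes zero, because it is antisymmetric about the midpoint of $[x^-,x^+]$ while $u$ is symmetric. The other part vanishes on the support of $u$ and is at least $\xi$ everywhere. Since $\xi=0$ on the support of $u$, the contribution is at most
$$-\sum_yu(y)\sum_\pm\mathbf 1\{\xi(y\pm n)\ne\xi(y)\}.$$

The same bound holds for $s=+1$, by the symmetry $\xi\mapsto1-\xi$ and because $\sum_y\Delta u(y)=0$. Mass transport between $x$ and $y$ finishes the proof. ∎

Part (c) of Theorem 2 follows from Lemma 7, (2) and conservation of density.

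For $T\in(0,\infty]$, call $\mu$ *$T$-almost stationary* if
$$|E\,Lf|\le(\max f-\min f)/T\qquad\text{for every local }f.$$
Assume this from now on.

### 5.2 Density differences at every scale

For an integer $r\ge1$ let $\varphi_r(y)=(r-|y|)_+/r^2$, which sums to $1$. Define
$$Y_r(z)=\sum_y\varphi_r(y-z)\xi(y),\qquad v_r=E\big[Y_r(0)(1-Y_r(0))\big].$$
Fix $r$ and write
$$Y=Y_{2r}(0),\qquad D=Y_r(r)-Y_r(-r),\qquad V=Y(1-Y).$$
Comparing the weights shows that $Y=\frac14Y_r(-r)+\frac12Y_r(0)+\frac14Y_r(r)$. Consequently
$$|D|\le4\min(Y,1-Y)\le8V,\qquad v_{2r}-v_r\ge\tfrac18ED^2. \tag{10}$$
For the last inequality, note that $v_{2r}-v_r$ is the mean weighted variance of the three averages.

**Lemma 8.** *If $r\le T$ and $\varepsilon\ge1/r$, then $E[V;\,|D|\le\varepsilon]\le C\varepsilon$, with $C$ absolute.*

*Proof.* The interval $[-2r,2r]$ contains at least $2rV$ holes and at least $2rV$ non-holes. So for $|z|\le2r$, at least $2rV$ sites within distance $4r$ of $z$ have a value different from $\xi(z)$. Sum Lemma 7 over $n\le4r$, using $E\,L(S_n^2)\ge-n^2/T$. This gives
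$$E[V\Phi(z)]\le Cr\qquad(|z|\le2r). \tag{11}$$

We use the test function
$$f(Y,D)=Y(1-Y)\,h(D),\qquad h(D)=\sqrt{D^2+\varepsilon^2}-\varepsilon .$$
The function $h$ is convex, with $0\le h(D)\le|D|$ and $|h'|\le1$. Also $h''\ge1/(12\varepsilon)$ on $[-2\varepsilon,2\varepsilon]$.

Write $X=(Y,D)=\sum_yp(y)\xi(y)$, where $p=(\varphi_{2r},\chi)$ and $\chi(y)=\varphi_r(y-r)-\varphi_r(y+r)$. These weights have the following properties:

* $p$ is supported in $(-2r,2r)$, and both its components are at most $1/r$ in absolute value;
* $\sum_y\chi(y)^2\ge1/r$;
* $\Delta p$ is supported on $Z=\{0,\pm r,\pm2r\}$, where $|\Delta p|\le C/r^2$.

The move $(x,s)$ changes $X$ by $s\,p(x)+s\,\omega_{x,s}$, where
$$\omega_{x,s}=\sum_yp(y)\,\Delta u_{x,s}(y)=\sum_y\Delta p(y)\,u_{x,s}(y).$$
Thus $Lf=Q_1+Q_2$, with
$$Q_1=\sum_x\big[f(X+p(x))+f(X-p(x))-2f(X)\big],$$
$$Q_2=\sum_{x,s}\big[f(X+sp(x)+s\omega_{x,s})-f(X+sp(x))\big].$$

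*The term $Q_2$.* By (1), $\sum_y|\Delta u_{x,s}(y)|\le4$. The first formula for $\omega$ therefore gives $|\omega_{x,s}|\le C/r$ and, by mass transport, $E\sum_{x,s}|\omega_{x,s}|\le C$. The second formula gives
$$\sum_{x,s}|\omega_{x,s}|\le Cr^{-2}\sum_{z\in Z}\Phi(z).$$
Within distance $C/r$ of $X$ we have $|\nabla f|\le C(V+|D|+1/r)$, which is at most $C(V+1/r)$ by (10). Using (11),
$$E|Q_2|\le C\,E\Big[(V+1/r)\sum_{x,s}|\omega_{x,s}|\Big]\le C/r .$$

*The term $Q_1$.* Expanding the quadratic factor of $f$, each of the at most $4r$ nonzero summands equals
$$V\,\big[h(D+\chi(x))+h(D-\chi(x))-2h(D)\big]+O(r^{-2}).$$
The bracket is nonnegative. When $|D|\le\varepsilon$ it is at least $\chi(x)^2/(12\varepsilon)$, because $|\chi|\le\varepsilon$. Hence
$$Q_1\ge\frac{V\,\mathbf 1\{|D|\le\varepsilon\}}{12\,\varepsilon r}-\frac Cr .$$

Finally $0\le f(X)\le1$, so $E(Q_1+Q_2)\le1/T\le1/r$. The lemma follows. ∎

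### 5.3 Summing over scales

Let $r\le T$. By Lemma 8, Chebyshev's inequality and (10),
$$v_{2r}=EV\le C\varepsilon+2\varepsilon^{-2}(v_{2r}-v_r).$$
Choosing $\varepsilon=(v_{2r}-v_r)^{1/3}+1/r$ gives an absolute constant $C_0$ with
$$v_{2r}^3\le C_0\big(v_{2r}-v_r+r^{-3}\big). \tag{12}$$

We claim that, for integers $K\ge1$,
$$v_r\le C/\sqrt K\qquad\text{whenever }4^Kr\le T. \tag{13}$$
Put $w_k=v_{2^kr}$, which is nondecreasing by (10). If $w_0^3\le2C_08^{-K}$, then (13) holds. Otherwise, for $K\le k<2K$, (12) gives $w_{k+1}^3\le2C_0(w_{k+1}-w_k)$. Hence
$$w_k^{-2}-w_{k+1}^{-2}\ge\frac{2(w_{k+1}-w_k)}{w_{k+1}^3}\ge\frac1{C_0}.$$
Summing over these $k$ gives $w_0^{-2}\ge w_K^{-2}\ge K/C_0$, which proves (13).

Now fix $x\ge1$. The $x$ pairs $\{y,y+x\}$ with $-x\le y<0$ are disjoint, and $\varphi_{2x}\ge1/(4x)$ on all of them. So the number of these pairs with unequal values is at most $4x\min\big(Y_{2x}(0),1-Y_{2x}(0)\big)$. Taking expectations and using (13),
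$$\mu\big(\xi(0)\ne\xi(x)\big)\le8v_{2x}\le\frac C{\sqrt{\log(2+T/x)}}. \tag{14}$$
When $T<8x$, the last inequality holds simply by taking $C$ large.

**Proof of Theorem 2(b).** Mass on $\{\emptyset,\mathbb Z\}$ contributes nothing, so assume the initial law has none. By (2), the average over $[0,T]$ of the laws of $\xi_t$ is $T$-almost stationary. So (14) is the stated bound.

In particular, $P(\xi_t(0)\ne\xi_t(1))$ tends to $0$ in Cesàro mean, and hence along a set of times of density one. Along this set every weak limit is supported on $\{\emptyset,\mathbb Z\}$. Conservation of density determines the weights. ∎

**Proof of Theorem 2(a).** By (b), a shift-invariant stationary law has $\xi(0)=\xi(1)$ almost surely. So it is a mixture of the two absorbing states, and every such mixture is stationary.

Finally, suppose $\mu$ is shift invariant, $\mu\{\emptyset,\mathbb Z\}=0$, and $\int Lf\,d\mu=0$ for all local $f$. Then (14) holds for every $T$. This forces $\mu\{\emptyset,\mathbb Z\}=1$, a contradiction. ∎

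## 6. What is not proved

For general rates, Theorem 1 does not assert uniqueness of the stationary law when $\alpha<b$. At $\alpha=b$ it excludes freezing in finite time, but it does not decide whether $\rho_t\to0$. Theorem 2 concerns shift-invariant laws, and it does not remove the exceptional set of times of density zero.
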